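\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\ele}{\mathcal{L}}
\newcommand{\ese}{\mathcal{S}}
\newcommand{\mat}{\mathcal{M}_n(\mathbb{C})}
\newcommand{\matsa}{\mathcal{H}(n)}
\newcommand{\matu}{\mathcal{U}(n)}

\begin{document}

\title{A short proof of the optimality of one-parameter subgroups in the unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex and unitarily invariant Lagrangian $\ele$ assigns to each rectifiable curve
$\alpha:[0,b]\to\matu$ of unitary matrices the action
$$
\ese(\alpha)=\int_0^b\ele(\dot\alpha(t))\,dt .
$$
Antezana, Larotonda and Varela showed that the curves $t\mapsto Ue^{itZ/b}$ with
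$\|Z\|\le\pi$ minimize this action, and that they are the only minimizers when $\ele$
is strictly convex and $\|Z\|<\pi$. We give a short, self-contained proof of their
theorem. It rests on the product rule and on the fact that $\ele$ does not increase
when a matrix is replaced by its diagonal. Thompson's theorems, majorization and the
perturbation theory of eigenvalues are not needed.
\end{abstract}

\section{Introduction}

Any two points $U,V$ of the unitary group $\matu$ are joined by a translate of a
one-parameter subgroup: the spectral theorem gives a Hermitian matrix $Z$, with spectral
norm $\|Z\|\le\pi$, such that $V=Ue^{iZ}$. It is classical that $t\mapsto Ue^{itZ}$ is a
shortest path for the Riemannian metric defined by the trace. The same curve is optimal
for many other functionals, which need be neither smooth nor homogeneous.

Following \cite{alv}, a \textit{symmetric Lagrangian} is a convex function
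$\ele:\mat\to[0,\infty)$ such that $\ele(0)=0$ and
$$
\ele(UAV)=\ele(A)\qquad\text{for all } A\in\mat \text{ and } U,V\in\matu .
$$
Unitarily invariant norms are examples, and so is the square of the Frobenius norm. The
\textit{action} of a curve $\alpha:[0,b]\to\matu$ is
$\ese(\alpha)=\int_0^b\ele(\dot\alpha(t))\,dt$, and a curve is \textit{optimal} if it has
the least action among the curves with the same endpoints and the same interval of
parameters. There are two questions to answer.

\begin{problem}\label{p1}
If $\|Z\|\le\pi$, is the curve $\gamma(t)=Ue^{itZ/b}$, $t\in[0,b]$, optimal?
\end{problem}

\begin{problem}\label{p2}
When is $\gamma$ the only optimal curve, exactly or up to a change of parameter?
\end{problem}

Both were solved by Antezana, Larotonda and Varela
\cite[Theorems 3.4, 3.9 and 3.10]{alv}. They approximate a curve by broken geodesics, and
remove the corners with Thompson's triangle inequality for the matrix modulus and
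Thompson's formula $e^{iX}e^{iY}=e^{i(UXU^*+VYV^*)}$ \cite{thompson}. The proof of this
formula in \cite{thompson} depends on the solution of Horn's problem; see \cite{clps},
where the formula is put to a similar use.

For norms there are other approaches. Szarek \cite[Proposition 6]{szarek} obtained local
minimality, and uniqueness for strictly convex norms, from the path inequality for
spectral variation of Bhatia and Holbrook \cite{bhatia82,bh}; as he points out, the
differentiability of the distance between spectra then requires care. Chau \cite{chau}
proved the corresponding triangle inequality for weighted sums of singular values by
perturbation of eigenvalues. Larotonda \cite[Theorem 4.11]{lar} proved minimality near the
identity for Ad-invariant Finsler norms, using norming functionals and the differential of
the exponential map, and global results for compact semisimple groups are in \cite{lm}.

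In this note we solve Problem \ref{p1} with a single differential inequality. If
$\alpha(0)=1$ and $p$ is a trigonometric polynomial with $p(1)=0$ and $|p'|\le1$ on the
unit circle, then
\begin{equation}\label{idea}
\frac{d}{dt}\left[t\,\ele\left(\frac{p(\alpha(t))}{t}\right)\right]\le\ele(\dot\alpha(t))
\qquad\text{for almost every } t .
\end{equation}
Integrating, and letting $p(e^{i\theta})$ tend to $|\theta|$, gives the theorem. To prove
\eqref{idea} we freeze an eigenbasis of $\alpha(t)$ and compare with \textit{earlier}
times. Discarding the off-diagonal entries changes nothing at time $t$, and it cannot
increase $\ele$ at the earlier times. No eigenvalue, eigenvector or logarithm is
differentiated, so multiple eigenvalues and the eigenvalue $-1$ need no special treatment.

The idea of discarding the part of the velocity that does not commute with $\alpha(t)$
comes from \cite{bhatia82,bh}, which together with \cite{szarek} are the closest earlier
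work in method. Approximation by trigonometric polynomials is a familiar device in trace
formulas for unitary paths (see for instance \cite[Section 3]{baur}). Our contribution is
the inequality \eqref{idea} and its proof. For Problem \ref{p2} we use the curve
$e^{itX}e^{itY}$, an idea taken from \cite[Theorem 4.5]{alv} that also appears in
\cite[Section 4]{lar}.

\section{Preliminaries}

We write $\mat$ for the complex $n\times n$ matrices, $\matsa$ for the Hermitian ones,
$\|A\|$ for the spectral norm and $|A|=\sqrt{A^*A}$. The letter $\ele$ always stands for a
symmetric Lagrangian. By a \textit{curve} we mean a Lipschitz map. This includes the
piecewise $C^1$ curves, and it is how we read the word ``rectifiable'' in
\cite[Remark 3.5]{alv}.

Two standard facts of real analysis will be used. A finite convex function on a finite
dimensional space is Lipschitz on bounded sets. A Lipschitz function on an interval is
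differentiable almost everywhere and is the integral of its derivative.

\subsection{The diagonal of a matrix}

Once an orthonormal basis is fixed, $\Delta(A)$ denotes the matrix obtained from $A$ by
setting its off-diagonal entries to zero. The next lemma is the usual pinching inequality.

\begin{lem}\label{diag}
If $D$ is diagonal and $\|D\|\le1$, then $\ele(D\Delta(A))\le\ele(A)$ for every
$A\in\mat$.
\end{lem}
\begin{proof}
The matrix $\Delta(A)$ is the average of $SAS$ over the $2^n$ diagonal matrices $S$ with
diagonal entries $\pm1$. Each point of the closed unit disc is the midpoint of two points
of the circle, so $D$ is the average of two diagonal unitaries. Hence $D\Delta(A)$ is an
average of matrices $UAV$ with $U,V$ unitary. Convexity and invariance of $\ele$ finish
the proof.
\end{proof}

\subsection{Trigonometric polynomials}

A \textit{trigonometric polynomial} is a finite sum $p(z)=\sum_{k\in\mathbb Z}c_kz^k$, and
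$p'(z)=\sum_k kc_kz^{k-1}$. We call $p$ \textit{admissible} if $p(1)=0$ and $|p'(z)|\le1$
whenever $|z|=1$.

\begin{lem}\label{approx}
There are admissible $p_N$ such that $p_N(e^{i\theta})\to|\theta|$ uniformly for
$\theta\in[-\pi,\pi]$.
\end{lem}
\begin{proof}
The polynomials $q_N(x)=\sum_{k=0}^N\binom{2k}{k}(x/2)^{2k}$ are positive and increase to
$(1-x^2)^{-1/2}$ on $(-1,1)$. Put $p_N(z)=\int_{(z+z^{-1})/2}^1q_N(x)\,dx$. Then
$p_N(1)=0$ and $|p_N'(e^{i\theta})|=q_N(\cos\theta)\,|\sin\theta|\le1$. By monotone
convergence,
$$
0\le|\theta|-p_N(e^{i\theta})=\int_{\cos\theta}^1\big((1-x^2)^{-1/2}-q_N(x)\big)\,dx
\le\int_{-1}^1\big((1-x^2)^{-1/2}-q_N(x)\big)\,dx\to0 .\qedhere
$$
\end{proof}

The scalar chain rule fails for matrices, but it survives on the diagonal.

\begin{lem}\label{chain}
Let $\alpha$ be a curve in $\matu$ that is differentiable at $t$, let $p$ be a
trigonometric polynomial, and let $F=p(\alpha)$. In any orthonormal basis of eigenvectors
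of $\alpha(t)$,
$$
\Delta(\dot F(t))=p'(\alpha(t))\,\Delta(\dot\alpha(t)).
$$
\end{lem}
\begin{proof}
By linearity we may take $p(z)=z^k$. The product rule and the formula
$\frac{d}{dt}\alpha^{-1}=-\alpha^{-1}\dot\alpha\,\alpha^{-1}$ express $\dot F(t)$ as
$\operatorname{sgn}(k)$ times a sum of $|k|$ terms $\alpha(t)^j\dot\alpha(t)\alpha(t)^l$
with $j+l=k-1$. Since $\alpha(t)$ is diagonal, each term has diagonal part
$\alpha(t)^{k-1}\Delta(\dot\alpha(t))$.
\end{proof}

\section{Optimality of geodesic segments}

The \textit{geodesic segment} $\gamma(t)=Ue^{itZ/b}$, $t\in[0,b]$, has velocity
$i\gamma(t)Z/b$, so its action is $b\,\ele(Z/b)$. We show first that no curve does better,
and then we determine the cases of equality.

\subsection{A lower bound for the action}

\begin{pro}\label{key}
If $\alpha:[0,b]\to\matu$ is a curve with $\alpha(0)=1$ and $p$ is admissible, then
$$
b\,\ele\left(\frac{p(\alpha(b))}{b}\right)\le\ese(\alpha).
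$$
\end{pro}
\begin{proof}
Let $F(t)=p(\alpha(t))$ and $u(t)=t\,\ele(F(t)/t)$. The map $F$ is Lipschitz and $F(0)=0$,
so $F(t)/t$ is bounded. Hence $u(t)\to0$ as $t\downarrow0$, and $u$ is Lipschitz on
$[\varepsilon,b]$ for every $\varepsilon>0$. It is therefore enough to prove that
$\dot u(t)\le\ele(\dot\alpha(t))$ at each $t\in(0,b)$ where both $u$ and $\alpha$ are
differentiable.

Fix such a $t$ and an orthonormal basis of eigenvectors of $\alpha(t)$. In this basis
$F(t)$ is diagonal, so for $0<s<t$
$$
\frac{F(t)}{t}=\frac{s}{t}\,\Delta\left(\frac{F(s)}{s}\right)
+\frac{t-s}{t}\,\Delta\left(\frac{F(t)-F(s)}{t-s}\right).
$$
Convexity of $\ele$, and Lemma \ref{diag} with $D=1$ applied to the first term, give
$$
u(t)\le u(s)+(t-s)\,\ele\left(\Delta\left(\frac{F(t)-F(s)}{t-s}\right)\right).
$$
Subtract $u(s)$, divide by $t-s$ and let $s\uparrow t$. The matrix $p'(\alpha(t))$ is
diagonal and has norm at most $1$, so by Lemmas \ref{chain} and \ref{diag}
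$$
\dot u(t)\le\ele\big(\Delta(\dot F(t))\big)
=\ele\big(p'(\alpha(t))\,\Delta(\dot\alpha(t))\big)\le\ele(\dot\alpha(t)).\qedhere
$$
\end{proof}

\begin{teo}\label{optimal}
Let $U\in\matu$ and $Z\in\matsa$ with $\|Z\|\le\pi$. Every curve $\alpha:[0,b]\to\matu$
from $U$ to $Ue^{iZ}$ satisfies $\ese(\alpha)\ge b\,\ele(Z/b)$. That is, the segment
$\gamma(t)=Ue^{itZ/b}$ is optimal.
\end{teo}
\begin{proof}
The curve $U^*\alpha$ starts at $1$ and has the same action as $\alpha$. By Proposition
\ref{key}, $b\,\ele(p_N(e^{iZ})/b)\le\ese(\alpha)$ for the polynomials of Lemma
\ref{approx}. Since $\|Z\|\le\pi$, we have $p_N(e^{iZ})\to|Z|$, and so
$b\,\ele(|Z|/b)\le\ese(\alpha)$. Finally $\ele(|Z|/b)=\ele(Z/b)$, because $Z$ and $|Z|$
differ by a unitary factor.
\end{proof}

\begin{rem}
The theorem also holds for absolutely continuous $\alpha$. In Proposition \ref{key} take
$u(t)=(t+\varepsilon)\,\ele(F(t)/(t+\varepsilon))$, which is absolutely continuous on
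$[0,b]$ and vanishes at $0$. The same computation gives $u(b)\le\ese(\alpha)$, and one
lets $\varepsilon\downarrow0$.
\end{rem}

\subsection{Uniqueness of optimal paths}

Consider the case of equality in the convexity condition,
$$
\ele(\lambda A+(1-\lambda)B)=\lambda\ele(A)+(1-\lambda)\ele(B),
\qquad A,B\in\matsa,\quad 0<\lambda<1 .
$$
The Lagrangian is \textit{strictly convex} if this forces $A=B$. It is
\textit{nondegenerate} if this forces one of $A,B$ to be a nonnegative multiple of the
other. Strictly convex Lagrangians are nondegenerate, and so are the Lagrangians given
that name in \cite{alv}.

\begin{lem}\label{logs}
Assume that $\ele$ is nondegenerate. If $Z,W\in\matsa$ satisfy $e^{iZ}=e^{iW}$,
$\|Z\|<\pi$ and $W\ne Z$, then $\ele(Z/b)<\ele(W/b)$ for every $b>0$.
\end{lem}
\begin{proof}
The matrix $iZ$ is the principal logarithm of $e^{iW}$, so $Z$ is diagonal in an
orthonormal eigenbasis of $W$. The diagonal entries $z_k$ and $w_k$ are congruent modulo
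$2\pi$, so for each $k$ either $z_k=w_k$ or $|z_k|<\pi<|w_k|$. The second case occurs for
some index $j$. Let $Z_\pm$ be obtained from $Z$ by replacing $z_j$ with $\pm w_j$. Then
$Z=\lambda Z_++(1-\lambda)Z_-$ with $0<\lambda<1$, and neither of $Z_\pm$ is a nonnegative
multiple of the other. Moreover $Z_\pm=D_\pm W$ with $D_\pm$ diagonal and
$\|D_\pm\|\le1$. By nondegeneracy and Lemma \ref{diag},
$$
\ele(Z/b)<\lambda\,\ele(Z_+/b)+(1-\lambda)\,\ele(Z_-/b)\le\ele(W/b).\qedhere
$$
\end{proof}

\begin{teo}\label{unique}
Let $Z\in\matsa$ with $\|Z\|<\pi$, and let $\alpha:[0,b]\to\matu$ be an optimal curve from
$U$ to $Ue^{iZ}$.
\begin{enumerate}
\item If $\ele$ is strictly convex, then $\alpha(t)=Ue^{itZ/b}$ for all $t$.
\item If $\ele$ is nondegenerate, then $\alpha(t)=Ue^{ir(t)Z}$ for a continuous
nondecreasing function $r$ from $[0,b]$ onto $[0,1]$.
\end{enumerate}
\end{teo}
\begin{proof}
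We may take $U=1$. Fix $t\in(0,b)$, and choose $X,Y\in\matsa$ of norm at most $\pi$ with
$\alpha(t)=e^{iX}$ and $e^{iX}e^{iY}=e^{iZ}$. Put $W=X+Y$. The curve
$s\mapsto e^{isX/b}e^{isY/b}$ joins $1$ to $e^{iZ}$ and has velocity
$e^{isX/b}(iW/b)e^{isY/b}$, so its action is $b\,\ele(W/b)$. Therefore
$$
b\,\ele\left(\frac Zb\right)\le b\,\ele\left(\frac Wb\right)
\le t\,\ele\left(\frac Xt\right)+(b-t)\,\ele\left(\frac Y{b-t}\right)
\le\ese(\alpha)=b\,\ele\left(\frac Zb\right).
$$
The first inequality is Theorem \ref{optimal}, the second is convexity, and the third is
Theorem \ref{optimal} applied to $\alpha$ on $[0,t]$ and on $[t,b]$. All three must be
equalities.

Equality in the second gives $X=r(t)W$ and $Y=(1-r(t))W$ for some $r(t)\in[0,1]$, with
$r(t)=t/b$ in the strictly convex case. In particular $X$ and $Y$ commute, so
$e^{iW}=e^{iZ}$. Equality in the first, together with Lemma \ref{logs}, now gives $W=Z$.
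Thus $\alpha(t)=e^{ir(t)Z}$, which proves the first assertion.

For the second, if $Z=0$ then $\alpha$ is constant and we take $r(t)=t/b$. Otherwise set
$r(0)=0$ and $r(b)=1$. Since $ir(t)Z$ is the principal logarithm of $\alpha(t)$, the
function $r$ is uniquely determined and continuous. The restriction of $\alpha$ to $[0,t]$
is an optimal curve from $1$ to $e^{ir(t)Z}$. Applying to it what we have just proved, we
get $r(s)\in[0,r(t)]$ for $s<t$.
\end{proof}

Theorems \ref{optimal} and \ref{unique} answer Problems \ref{p1} and \ref{p2} in the full
generality of \cite[Section 3]{alv}.

\section{Rectifiable distances in $\matu$}

When $\ele$ is a unitarily invariant norm $\|\cdot\|_\phi$, the action is a length, and
its infimum over the curves from $U$ to $V$ is a distance $d_\phi(U,V)$. A norm that is
strictly convex in the usual sense (its unit sphere contains no segments) is a
nondegenerate Lagrangian. With $b=1$, the two theorems above give the following statement,
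from which the minimality of geodesics in the Grassmann manifold is deduced in
\cite[Section 4]{alv}.

\begin{cor}
If $Z\in\matsa$ and $\|Z\|\le\pi$, then $d_\phi(U,Ue^{iZ})=\|Z\|_\phi$. If the norm is
strictly convex and $\|Z\|<\pi$, every shortest curve from $U$ to $Ue^{iZ}$ is a
reparametrization of $t\mapsto Ue^{itZ}$.
\end{cor}

In particular, if $X,Y,Z\in\matsa$ satisfy $e^{iX}e^{iY}=e^{iZ}$ and $\|Z\|\le\pi$, the
curve $e^{itX}e^{itY}$ shows that
$$
\|Z\|_\phi\le\|X+Y\|_\phi\le\|X\|_\phi+\|Y\|_\phi .
$$
This triangle inequality, obtained from Thompson's formula in \cite{alv,clps}, is thus
independent of it.

\appendix
\section{Appendix: compact operators}

The same proof works for the symmetric norms generated by a gauge function, such as the
Schatten norms. Let $\phi$ be a symmetric gauge function on the finitely supported
sequences. For a compact operator $A$ on a separable Hilbert space, with singular values
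$s_1(A)\ge s_2(A)\ge\cdots$, put
$$
\|A\|_{\phi,k}=\phi(s_1(A),\dots,s_k(A),0,\dots),\qquad
\|A\|_\phi=\sup_k\|A\|_{\phi,k}.
$$
Each $\|\cdot\|_{\phi,k}$ is a unitarily invariant norm equivalent to the operator norm,
and the compact operators with $\|A\|_\phi<\infty$ form a Banach ideal $\mathcal I$ in
which $\|SAT\|_\phi\le\|S\|\,\|A\|_\phi\|T\|$ (see \cite{simon}). Let $\mathcal U_\phi$ be
the group of unitaries $U$ with $U-1\in\mathcal I$. Symmetric norms that are not of this
form are not considered here.

\begin{teo}
Let $Z\in\mathcal I$ be self-adjoint with $\|Z\|\le\pi$, and let
$\alpha:[0,1]\to\mathcal U_\phi$ be piecewise $C^1$ for $\|\cdot\|_\phi$ and join $U$ to
$Ue^{iZ}$. Then $\int_0^1\|\dot\alpha(t)\|_\phi\,dt\ge\|Z\|_\phi$. If $\|\cdot\|_\phi$ is
strictly convex and $\|Z\|<\pi$, equality holds only for reparametrizations of
$t\mapsto Ue^{itZ}$.
\end{teo}
\begin{proof}
Take $U=1$ and $\ele=\|\cdot\|_{\phi,k}$. Lemma \ref{diag} holds for compact $A$. Indeed,
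if $P_m$ is the projection onto the first $m$ vectors of the basis, the averaging argument
applies to $P_mAP_m$, and $P_mAP_m\to A$ in the operator norm, for which $\Delta$ is a
contraction. Since $\alpha(t)-1$ is compact and normal, $\alpha(t)$ has an orthonormal
basis of eigenvectors, and $p(\alpha(t))$ is compact for admissible $p$. The proofs of
Lemma \ref{chain}, Proposition \ref{key} and Theorem \ref{optimal} now apply unchanged.
They give $\|Z\|_{\phi,k}\le\int_0^1\|\dot\alpha(t)\|_\phi\,dt$, and we take the supremum
over $k$.

For uniqueness, repeat the proofs of Lemma \ref{logs} and Theorem \ref{unique} with
$\ele=\|\cdot\|_\phi$. The operators $X$ and $Y$ belong to $\mathcal I$ because
$|\theta|\le\frac\pi2|e^{i\theta}-1|$ on $[-\pi,\pi]$. Hence $W$ is compact and has an
orthonormal eigenbasis, and $\|D_\pm W\|_\phi\le\|W\|_\phi$ by the ideal property.
\end{proof}

\begin{thebibliography}{99}

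\bibitem{alv} J. Antezana, G. Larotonda, A. Varela, {\it Optimal paths for symmetric
actions in the unitary group}. Comm. Math. Phys. 328 (2014), 481--497. Statements are
numbered here as in the 2011 preprint arXiv:1107.2439.

\bibitem{baur} M. Baur, {\it Exact Weyl formula for rectifiable Jordan domains}. Preprint
arXiv:2612.01944 (2026).

\bibitem{bhatia82} R. Bhatia, {\it Analysis of spectral variation and some inequalities}.
Trans. Amer. Math. Soc. 272 (1982), 323--331.

\bibitem{bh} R. Bhatia, J. A. R. Holbrook, {\it Unitary invariance and spectral
variation}. Linear Algebra Appl. 95 (1987), 43--68.

\bibitem{chau} H. F. Chau, {\it Metrics on unitary matrices and their application to
quantifying the degree of non-commutativity between unitary matrices}. Quantum Inf.
Comput. 11 (2011), 721--740.

\bibitem{clps} H. F. Chau, C.-K. Li, Y.-T. Poon, N.-S. Sze, {\it Induced metric and matrix
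inequalities on unitary matrices}. J. Phys. A 45 (2012), 095201; arXiv:1107.1047.

\bibitem{lar} G. Larotonda, {\it The metric geometry of infinite dimensional Lie groups
and their homogeneous spaces}. Forum Math. 31 (2019), 1567--1605; arXiv:1805.02631.

\bibitem{lm} G. Larotonda, M. Miglioli, {\it Hofer's metric in compact Lie groups}. Groups
Geom. Dyn. 17 (2023); arXiv:1907.09843.

\bibitem{simon} B. Simon. Trace ideals and their applications. Second edition. American
Mathematical Society, Providence, RI, 2005.

\bibitem{szarek} S. J. Szarek, {\it Metric entropy of homogeneous spaces and Finsler
geometry of classical Lie groups}. Preprint arXiv:math/9701204 (1997).

\bibitem{thompson} R. C. Thompson, {\it Proof of a conjectured exponential formula}.
Linear and Multilinear Algebra 19 (1986), 187--197.

\end{thebibliography}
\end{document}
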